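\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kl}{\mathrm{Kl}_2}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ov}{\overline}
\renewcommand{\pmod}[1]{\,\,(\mathrm{mod}\,{#1})}

\title{The divisor function to almost all moduli via the Weil bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a simpler proof of the theorem of Grimmelt and Merikoski that the divisor
function is equidistributed in arithmetic progressions to almost all moduli near
$X^{2/3}$. Their argument rests on the work of Deligne and Katz. Ours needs only
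Weil's bound for exponential sums in one variable.
\end{abstract}
\maketitle

\section{Introduction}
How evenly the divisor function $d(n)$ is spread among the reduced classes $a$ modulo
$q$ is recorded by
\[
 \Delta(X;q,a):=\sum_{\substack{n\le X\\ n\equiv a\pmod q}}d(n)
 -\frac1{\varphi(q)}\sum_{\substack{n\le X\\ (n,q)=1}}d(n).
\]
Selberg and Hooley \cite{Hooley} obtained a power saving for every $q<X^{2/3-\eps}$,
and Fouvry \cite{Fouvry} treated $X^{2/3+\eps}\le q\le X^{1-\eps}$ on average for fixed
$a$. In between, Fouvry and Iwaniec \cite{FI} and Irving \cite{Irving} handled moduli
with suitable factorizations. Almost all moduli in this transition range were reached
by Grimmelt and Merikoski \cite[Theorem 1.1]{GM}, using a bound of Fouvry, Kowalski,
and Michel \cite{FKM} for correlations of four Kloosterman sums. That bound depends on
Deligne's form of the Riemann hypothesis and on Katz's monodromy computations.

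In this paper we replace this input by a change of variables and the Cauchy--Schwarz
inequality. We recover their theorem in full, with $3$ in place of their unspecified
exponent of the logarithm.

\begin{theorem}\label{thm:main}
Uniformly for $X\ge2$, $\eps>0$, $a\in\Z$, and $Q<X^{2/3+\eps}$, the bound
\[
 \Delta(X;q,a)\ll \frac{X^{1-\eps}(\log X)^3}{q}
\]
holds for the moduli $q\in(Q,2Q]$ coprime to $a$, with $O(\sqrt\eps\,Q)$ exceptions.
\end{theorem}

\subsection{A factorable estimate}
Let $L\ge2$ be a parameter, which will eventually be $X^\eps$. We write $A\lesssim B$
if $|A|\le cL^cB$ for an absolute constant $c$, and $u\sim U$ for $U<u\le2U$. Call $q$
\emph{tame} if $d(q)$, $\log q$, and the square-full part of $q$ are all at most $L$.
Divisors of tame numbers are tame. Throughout, $\psi$ is a smooth function with compact
support in $(0,1)$ and $\psi^{(j)}\ll L^j$ for $0\le j\le5$, and
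\[
 \Delta^\psi(X;q,a):=\sum_n d(n)\psi(n/X)
 \Bigl(\1_{n\equiv a\pmod q}-\frac{\1_{(n,q)=1}}{\varphi(q)}\Bigr).
\]
We consider moduli $rsu$ with $u\in\cU$ under the following hypothesis.
\begin{itemize}
\item[(H)] $U\ge2$ is an integer, $(r,s)=1$, $U^8\le r\le s^{1/4}$, and $s$ is
square-free with all prime factors larger than $U^4$. Moreover, $\cU$ is a non-empty set
of primes $u\sim U$ such that $u\nmid rs$ and $rsu$ is tame and coprime to $a$.
\end{itemize}

\begin{theorem}\label{thm:factorable}
Assume \textup{(H)}, and suppose that $r\ge U^9$ and $rsU\le 2LX^{2/3}$. Then
\[
 \frac1U\sum_{u\in\cU}|\Delta^\psi(X;rsu,a)|\lesssim U^{-1/4}\,\frac{X}{rsU}.
\]
\end{theorem}

Theorem \ref{thm:main} follows because most moduli factor in this way with $U$ larger
than any prescribed power of $L$.

\subsection{Remarks}
\begin{enumerate}
\item We keep the outer framework of \cite{GM}: restrict to moduli with two small
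factors, apply Vorono\"\i\ summation (cf.\ also \cite{FI}), and use Cauchy--Schwarz with
the average over the smaller factor inside. The two lemmas of Section \ref{sec:lemmas}
are of a standard kind. The new step is the second use of Cauchy--Schwarz in Section
\ref{sec:bilinear}.
\item We also keep all small primes out of $s$. Then no exponential sum modulo $s$
degenerates, and no correlation estimate modulo prime squares is needed.
\item Theorem \ref{thm:factorable} is tailored to Theorem \ref{thm:main} and is less
precise than its counterpart \cite[Theorem 1.3]{GM}. We do not consider the variant for
square moduli, which is applied to $XY^2+1$ in \cite{GM}.
\end{enumerate}

\subsection{Sketch of the proof}
Let $m=rs$ and $mU=X^{2/3}$. After Vorono\"\i\ summation we need some cancellation in
$\sum_{n\le\sqrt{mU}}d(n)\Kl(an;mu)$ on average over $u$. We get it by showing that the
functions $n\mapsto\Kl(an;mu)$ are almost orthogonal on the longer range
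$n\le N=U\sqrt m$. For $u\ne v$, Poisson summation gives roughly
\[
 \sum_{n\le N}\Kl(an;mu)\Kl(an;mv)\approx
 \sum_{|y|\le N}\Kl\bigl((a\ov{ry})^2;s\bigr)\,
 e_s\bigl(a(u\ov v+v\ov u)\ov{ry}\bigr)\,g_{u,v}(y),
\]
where $g_{u,v}$ has the small period $ruv$. The point is that \emph{the Kloosterman sum
on the right does not depend on $u$ or $v$}. Cauchy--Schwarz in $y$ therefore removes
it. What remains are exponential sums of a rational function of $y$, to which one step
of van der Corput differencing and the Weil bound apply.

\section{Two lemmas on exponential sums}\label{sec:lemmas}
We write $e_c(x)=e^{2\pi ix/c}$. An exponential or Kloosterman sum containing an inverse
$\ov y$ is understood to be $0$ when this inverse does not exist. The sums
\[
 \Kl(n;c):=\frac1{\sqrt c}\sum_{x\,(c)^\ast}e_c(nx+\ov x)
\]
are real and satisfy $\Kl(n;c_1c_2)=\Kl(n\ov{c_2}^2;c_1)\Kl(n\ov{c_1}^2;c_2)$ for
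$(c_1,c_2)=1$. We use two cases of Weil's bound \cite{Weil} (see
\cite[Corollary 11.12]{IK} for the first, and \cite{CP} for an elementary treatment of
rational functions). For all $n$ and $c$,
\begin{equation}\label{eq:weil1}
 |\Kl(n;c)|\le d(c),
\end{equation}
and for $p$ prime and $b,t,x_1,x_2\in\F_p$ with $b\ne0$ and $x_1\ne x_2$,
\begin{equation}\label{eq:weil2}
 \Bigl|\sum_{y\,(p)}e_p\bigl(b\,\ov{(y+x_1)}-b\,\ov{(y+x_2)}+ty\bigr)\Bigr|\le4\sqrt p.
\end{equation}

\subsection{Complete sums}
For $(\alpha\beta,k)=1$ let
\[
 \Phi_k(\alpha,\beta;y):=\frac1{\sqrt k}\sum_{n\,(k)}\Kl(\alpha n;k)\Kl(\beta n;k)e_k(-ny).
\]
The identity below is a well-known computation, the finite field analogue of Weber's
integral for a product of two Bessel functions.

\begin{lemma}\label{le:complete}
We have $|\Phi_k(\alpha,\beta;y)|\le k^{1/2}$. For $p$ prime we have
$|\Phi_p(\alpha,\beta;y)|\le3(y,p)^{1/2}$ and, unless $p$ divides both $y$ and
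$\alpha-\beta$,
\begin{equation}\label{eq:identity}
 \Phi_p(\alpha,\beta;y)=e_p\bigl((\alpha+\beta)\ov y\bigr)\Kl(\alpha\beta\ov y^2;p)-p^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Writing $\Kl(\alpha n;k)=k^{-1/2}\sum_xe_k(nx+\alpha\ov x)$ and summing over $n$, we get
\[
 \Phi_k(\alpha,\beta;y)=\frac1{\sqrt k}
 \sum_{\substack{x_1,x_2\,(k)^\ast\\ x_1+x_2\equiv y\pmod k}}e_k(\alpha\ov{x_1}+\beta\ov{x_2}),
\]
which gives the first bound. Let $k=p$. If $p\mid y$ and $p\nmid\alpha-\beta$, the sum is
$\sum_{x}e_p((\alpha-\beta)\ov x)=-1$. If $p\nmid y$, then $z=x_2\ov{x_1}$ runs once over
$\F_p\setminus\{0,-1\}$, and
\[
 \alpha\ov{x_1}+\beta\ov{x_2}=(\alpha+\beta)\ov y+(\alpha z+\beta\ov z)\ov y.
\]
The missing value $z=-1$ would contribute $1$ to the sum. This proves
\eqref{eq:identity}. The second bound follows from \eqref{eq:identity} and
\eqref{eq:weil1} if $p\nmid y$, and from the first bound if $p\mid y$.
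\end{proof}

\subsection{Incomplete sums}
The next lemma is the simplest case of Heath-Brown's $q$-van der Corput method (cf.\
\cite[Theorem 2]{HB}).

\begin{lemma}\label{le:vdc}
Let $H,w\ge1$ be integers, let $s$ be square-free with all prime factors larger than $H$,
and let $(bw,s)=1$. If $g:\Z\to\C$ has period $w$ and $|g|\le1$, then for $Y\le s$
\[
 \sum_{1\le y\le Y}g(y)e_s(b\ov y)\ll YH^{-1/2}+Y^{1/2}s^{1/4}d(s)(\log 2s)^{1/2}+Hw.
\]
\end{lemma}

\begin{proof}
Shift $y$ by $hw$, average over $1\le h\le H$, and apply Cauchy--Schwarz in $y$. Since
$g$ is unaffected by the shifts, the sum is
\[
 \ll Hw+\frac{Y^{1/2}}H\biggl(\sum_{h,h'\le H}\Bigl|\sum_{y\le Y}
 e_s\bigl(b\,\ov{(y+hw)}-b\,\ov{(y+h'w)}\bigr)\Bigr|\biggr)^{1/2}.
\]
The terms $h=h'$ contribute at most $HY$ to the double sum. Otherwise $(h-h')w$ is
coprime to $s$. By \eqref{eq:weil2} and the Chinese remainder theorem, the corresponding
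complete sum twisted by any $e_s(ty)$ is then at most $d(s)^2s^{1/2}$ in absolute value.
By completion the sum over $y\le Y$ is $\ll d(s)^2s^{1/2}\log2s$.
\end{proof}

\section{A bilinear sum of Kloosterman sums}\label{sec:bilinear}

\begin{proposition}\label{prop:bilinear}
Assume \textup{(H)}, and let $m=rs$ and $N=U\sqrt m$. For any real $\lambda_n$ we have
\[
 \sum_{u\in\cU}\Bigl|\sum_{1\le n\le N}\lambda_n\Kl(an;mu)\Bigr|\lesssim(NU)^{1/2}\|\lambda\|_2 .
\]
\end{proposition}

\begin{proof}
The function $\eta(x)=(\frac{\sin\pi x}{\pi x})^2$ is $\gg1$ on $[0,1/2]$ and has
$\widehat\eta(y)=\max(0,1-|y|)$. By Cauchy--Schwarz in $n$ it suffices to show that for
any signs $\gamma_u=\pm1$
\[
 \sum_{u,v\in\cU}\gamma_u\gamma_vS_{u,v}\lesssim NU,\qquad
 S_{u,v}:=\sum_{n\in\Z}\eta\Bigl(\frac n{2N}\Bigr)\Kl(an;mu)\Kl(an;mv).
\]
The terms $u=v$ are acceptable by \eqref{eq:weil1}.

\emph{Poisson summation.} Let $u\ne v$ and $c=muv$, so that $N^2<c\le4N^2$. Then
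$S_{u,v}=\sum_{y\in\Z}W_{u,v}(y)F_{u,v}(y)$, where
\[
 W_{u,v}(y)=\frac{2N}{\sqrt c}\,\widehat\eta\Bigl(\frac{2Ny}c\Bigr),\qquad
 F_{u,v}(y)=\frac1{\sqrt c}\sum_{n\,(c)}\Kl(an;mu)\Kl(an;mv)e_c(-ny).
\]
The weight $W_{u,v}$ is a non-increasing function of $|y|$ with values in $[0,2]$, and it
vanishes for $|y|\ge2N$. We factor $F_{u,v}$ by the Chinese remainder theorem, and in the
factor belonging to a prime power $k\,\|\,c$ we replace $n$ by $(c/k)n$. With
$a_k\equiv a\,\ov{(m/k)}\pmod k$ this gives
\[
 F_{u,v}(y)=e_u(av\,\ov{my})\,e_v(au\,\ov{my})\prod_{k\|m}\Phi_k(a_kv\ov u,\,a_ku\ov v;\,y).
\]
In particular $F_{u,v}(0)=0$. By Lemma \ref{le:complete}, the product of the factors
belonging to $u$, $v$, and $r$ has absolute value at most
$3^{\omega(r)}L^{1/2}(y,r)^{1/2}\le L^3(y,r)^{1/2}$, since $r$ is tame. We write this
product as $L^3(y,r)^{1/2}g_{u,v}(y)$, where $|g_{u,v}|\le1$ and $g_{u,v}$ has period
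$ruv$.

For $p\mid s$ we have $0<|u^2-v^2|<4U^2<p$, so \eqref{eq:identity} applies for every $y$,
with $\alpha\beta=a_p^2$ and $p^{-1/2}<U^{-2}$. Multiplying out, we find that the product
of the factors belonging to $s$ is
\[
 \kappa(y)\,e_s(b_{u,v}\ov y)+O\bigl(d(s)^2U^{-2}\bigr),\qquad
 \kappa(y)=\prod_{p\mid s}\Kl(a_p^2\ov y^2;p),\quad b_{u,v}=a\ov r(u\ov v+v\ov u).
\]
Here $|\kappa(y)|\le L$, and $\kappa$ is independent of $u$ and $v$.

\emph{The second Cauchy--Schwarz.} Put
\[
 Z(y):=\sum_{u\ne v}\gamma_u\gamma_vW_{u,v}(y)g_{u,v}(y)e_s(b_{u,v}\ov y).
\]
The values $F_{u,v}(\pm y)$ are complex conjugates, and $\sum_{1\le y\le2N}(y,r)\le2Nd(r)$.
Hence
\[
 \sum_{u\ne v}\gamma_u\gamma_vS_{u,v}\lesssim\sum_{1\le y\le2N}(y,r)^{1/2}\bigl(1+|Z(y)|\bigr)
 \lesssim N+N^{1/2}\Bigl(\sum_{1\le y\le2N}|Z(y)|^2\Bigr)^{1/2},
\]
and it remains to prove that
\begin{equation}\label{eq:Z}
 \sum_{1\le y\le2N}|Z(y)|^2\lesssim NU^2.
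\end{equation}
Expand the square as a sum over $u\ne v$ and $u'\ne v'$. The $O(U^2)$ quadruples with
$\{u,v\}=\{u',v'\}$ contribute $O(N)$ each. For the others,
\[
 b_{u,v}-b_{u',v'}\equiv a\,\ov{ruvu'v'}\,(uu'-vv')(uv'-u'v)\pmod s
\]
is coprime to $s$, because both brackets are non-zero by unique factorization and smaller
than $4U^2\le U^4$ in absolute value. We remove the monotone weight $W_{u,v}W_{u',v'}$ by
partial summation and apply Lemma \ref{le:vdc} with $H=U^4$ and $w=ruvu'v'$. From (H) we
have $2N\le s$ and $rU^8\le r^2\le s^{1/2}\le NU^{-4}$. Each of these at most $U^4$
quadruples therefore contributes
\[
 \lesssim NU^{-2}+N^{1/2}s^{1/4}+rU^8\ll NU^{-2},
\]
which proves \eqref{eq:Z}.
\end{proof}

\section{Proof of the factorable estimate}

\subsection{Vorono\"\i\ summation}
Let $B_+(x)=-2\pi Y_0(4\pi\sqrt x)$ and $B_-(x)=4K_0(4\pi\sqrt x)$, and put
$\Psi_\pm(\xi)=\int\psi(x)B_\pm(\xi x)\,dx$. For $(h,t)=1$ the Vorono\"\i\ formula
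\cite[Section 4.5]{IK} reads
\begin{align*}
 \sum_nd(n)e_t(hn)\psi\Bigl(\frac nX\Bigr)
 ={}&\frac1t\int\Bigl(\log\frac x{t^2}+2\gamma\Bigr)\psi\Bigl(\frac xX\Bigr)dx\\
 &+\frac Xt\sum_\pm\sum_{n\ge1}d(n)e_t(\mp\ov hn)\Psi_\pm\Bigl(\frac{nX}{t^2}\Bigr),
\end{align*}
where $\gamma$ is Euler's constant. Let $q$ be tame and $(a,q)=1$. Since
$\1_{n\equiv a\pmod q}=q^{-1}\sum_{t\mid q}\sum_{h\,(t)^\ast}e_t(h(n-a))$ and
$\sum_{h\,(t)^\ast}e_t(-ha)=\mu(t)$, we get, for some $M_q$ independent of $a$,
\begin{gather}
 q\sum_{n\equiv a\pmod q}d(n)\psi\Bigl(\frac nX\Bigr)=M_q+\sum_{t\mid q}E_t(a),\label{eq:voronoi}\\
 E_t(a):=\frac X{\sqrt t}\sum_\pm\sum_{n\ge1}d(n)\Kl(\pm an;t)\Psi_\pm\Bigl(\frac{nX}{t^2}\Bigr).\notag
\end{gather}
We have $B_\pm(x)\ll x^{-1/4}$ and $(xB_\pm')'=\mp4\pi^2B_\pm$, as well as
$\xi\Psi_\pm'(\xi)=-\int(x\psi(x))'B_\pm(\xi x)\,dx$. Estimating either directly, or after
using the differential equation twice and integrating by parts, we obtain
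\[
 \Psi_\pm(\xi),\ \xi\Psi_\pm'(\xi)\lesssim\rho(\xi):=\min(\xi^{-1/4},\xi^{-9/4}).
\]
Partial summation now gives
\begin{equation}\label{eq:partial}
 E_t(a)\lesssim\frac X{\sqrt t}\int_1^\infty D_t(\nu)\rho\Bigl(\frac{\nu X}{t^2}\Bigr)\frac{d\nu}\nu,
 \qquad D_t(\nu):=\sum_\pm\Bigl|\sum_{n\le\nu}d(n)\Kl(\pm an;t)\Bigr|.
\end{equation}
If $0\le\log t\le L$, the substitution $\xi=\nu X/t^2$, under which
$\log2\nu\ll L\log(2+\xi)$, shows that
\begin{equation}\label{eq:integral}
 \int_1^\infty\nu^\theta(\log2\nu)^2\rho\Bigl(\frac{\nu X}{t^2}\Bigr)\frac{d\nu}\nu
 \lesssim\Bigl(\frac{t^2}X\Bigr)^\theta\qquad\text{for }\tfrac12\le\theta\le\tfrac32.
\end{equation}
Thus \eqref{eq:weil1} yields $E_t(a)\lesssim t^{3/2}$. The mean of $\Kl(\pm an;t)$ over the
reduced classes $a$ is $\mu(t)t^{-1/2}\varphi(t)^{-1}\sum_{x\,(t)^\ast}e_t(nx)\ll t^{-1/2}$,
so in the same way the mean of $E_t(a)$ is $\lesssim t$. Subtracting from
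\eqref{eq:voronoi} its mean over $a$, we conclude that
\begin{equation}\label{eq:SH}
 q\,\Delta^\psi(X;q,a)\lesssim q+\sum_{t\mid q}|E_t(a)|\lesssim q^{3/2}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:factorable}}
We sum the first bound in \eqref{eq:SH} over $q=rsu$ with $u\in\cU$, and must show that
the total is $\lesssim XU^{3/4}$. For each $u$, the term $q$ and the divisors $t<q/U$
contribute $\lesssim q^{3/2}/U\lesssim X/U$. The other divisors are $t=q/k$ with $k\le U$.
Such a $k$ is coprime to $su$ and so divides $r$. Fix one of these at most $L$ values of
$k$, and put $m=rs/k$, $T=mU$, and $N=U\sqrt m$.

Since $r/k\ge U^8$, hypothesis (H) holds with $r/k$ in place of $r$. Using Proposition
\ref{prop:bilinear} for $\nu\le N$, with $\sum_{n\le\nu}d(n)^2\ll\nu(\log2\nu)^3$, and
using \eqref{eq:weil1} for $\nu>N$, we get for all $\nu\ge1$
\[
 \frac1{(\log2\nu)^2}\sum_{u\in\cU}D_{mu}(\nu)\lesssim(NU\nu)^{1/2}+U\nu\Bigl(\frac\nu N\Bigr)^{1/2}
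 =U^{3/4}\bigl(T^{1/4}\nu^{1/2}+T^{-1/4}\nu^{3/2}\bigr).
\]
As $mu\asymp T\lesssim X^{2/3}$, it follows from \eqref{eq:partial} and
\eqref{eq:integral} that
\[
 \sum_{u\in\cU}|E_{mu}(a)|\lesssim U^{3/4}\bigl(X^{1/2}T^{3/4}+X^{-1/2}T^{9/4}\bigr)\lesssim XU^{3/4},
\]
as required. \qed

\section{Proof of Theorem \ref{thm:main}}
We may assume that $\eps$ is small and then that $X$ is large, as the other cases are
absorbed by the implied constants. Let $L=X^\eps$. Shiu's theorem \cite[Theorem 1]{Shiu}
gives
\begin{equation}\label{eq:shiu}
 \sum_{\substack{x-y<n\le x\\ n\equiv b\pmod q}}d(n)\ll\frac{y\log X}q
 \qquad\text{for }(b,q)=1,\ q\le X^{3/4},\ X^{9/10}\le y\le x\le X.
\end{equation}
Hence $\Delta(X;q,a)\ll X(\log X)/q$, which proves the theorem if $L<(\log X)^2$. So let
$L\ge(\log X)^2$, and note that then $1/L\le1/\log X\le\eps$. Choose $\psi$ with
$0\le\psi\le1$ and $\psi=1$ on $[1/L,1-1/L]$. By \eqref{eq:shiu} we have
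$\Delta-\Delta^\psi\ll X(\log X)/(Lq)$. It therefore suffices to show that
\begin{equation}\label{eq:goal}
 \Delta^\psi(X;q,a)\ll\frac X{LQ}
\end{equation}
with $O(\sqrt\eps\,Q)$ exceptions. The number of $q\sim Q$ that are not tame is
$\ll Q(L^{-1}\log X+L^{-1/2})\ll\eps Q$. If $Q\le X^{1/2}$, then \eqref{eq:SH} gives
\eqref{eq:goal} for all tame $q$, so we assume that $Q>X^{1/2}$.

Let $z=X^{\sqrt\eps}$, and let $q_z$ be the largest divisor of $q$ composed of primes
$\le z$. Let $C\ge1$ be an absolute constant to be chosen below, and take $\eps$ small in
terms of $C$. Call a tame $q\sim Q$ with $(a,q)=1$ \emph{good} if $q_z\le X^{1/20}$ and $q$
has a prime factor in each of the intervals
\[
 (L^C,z^{1/9}]\qquad\text{and}\qquad(z,X^{1/20}].
\]
Since $\sum_{q\sim Q}\log q_z\le2Q\sum_{p\le z}\frac{\log p}{p-1}\ll Q\log z$, the first
condition fails for $O(\sqrt\eps\,Q)$ moduli. So does the second, because for
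$2\le P_1\le P_2\le Q$ the upper bound sieve \cite[Theorem 2.2]{HR} shows that only
$O(Q\log P_1/\log P_2)$ integers $q\sim Q$ have no prime factor in $(P_1,P_2]$.

Given a good $q$, let $u$ and $p$ be its least prime factors in the first and the second
interval, and write $q=rsu$ with $ru=pq_z$. As $q$ is tame, no prime larger than $L$
divides it twice. Hence $r,s,u$ are pairwise coprime, and $s$ is square-free with all
prime factors larger than $z$. If $U$ is the power of $2$ with $u\sim U$, then
$U\ge L^C/2$ and
\[
 U^9<z<r\le X^{1/10}\le s^{1/4},\qquad Q/2<rsU<2Q<2LX^{2/3}.
\]
The product $rs$ determines $r$, which is $(rs)_z$ times the least prime factor of $rs$
above $z$. We may thus group the good moduli according to $U$ and $rs<2Q/U$, and apply
Theorem \ref{thm:factorable} to each group. This gives
\[
 \sum_{q\text{ good}}|\Delta^\psi(X;q,a)|\lesssim
 \sum_{U=2^j\ge L^C/2}\frac QU\cdot U^{3/4}\frac XQ\ll XL^{-C/4}.
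\]
The power of $L$ hidden in $\lesssim$ does not depend on $C$, so we can fix $C$ such that
the left-hand side is $\ll XL^{-2}$. Then \eqref{eq:goal} holds for all but
$O(Q/L)=O(\eps Q)$ good moduli. \qed

\end{document}
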